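\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Multiplicities of the values of the zeta-function]{A square-root bound for the multiplicities of the nonzero values of the Riemann zeta-function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11M26, 11M06}
\begin{document}

\begin{abstract}
On the Riemann Hypothesis, the best known bound for the multiplicity of a zero of $\zeta(s)$ at height $t$ has order $\log t/\log\log t$. Under the same hypothesis we show that every other value is taken with multiplicity at most $\big(\frac{1}{\pi\sqrt2}+o(1)\big)\sqrt{\log t\log\log t}$. We also extend Littlewood's estimate for the number of zeros in a short interval to every polynomial in Dirichlet $L$-functions and their derivatives, given the Riemann Hypothesis for those $L$-functions. It follows that $\zeta(s)$ takes each nonzero value at $\gg\log t/\log\log t$ distinct points in every unit interval of large ordinates.
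\end{abstract}

\maketitle

\section{Introduction}

All results in this note are conditional on the Riemann Hypothesis (RH).

For $s=\sigma+it\neq1$, let $m(s)$ be the multiplicity with which the zeta-function takes its value at $s$, that is, the order of the zero of $\zeta(z)-\zeta(s)$ at $z=s$. As usual, write $S(t)=\frac1\pi\arg\zeta(\frac12+it)$. Littlewood~\cite{L} showed that RH implies
\begin{equation}
S(t)\ll\frac{\log t}{\log\log t}. \label{1.1}
\end{equation}
Goldston and Gonek~\cite{GG} obtained \eqref{1.1} with the constant $\frac12+o(1)$, which Carneiro, Chandee and Milinovich~\cite{CCM} lowered to $\frac14+o(1)$. Goldston and Gonek also proved that
\begin{equation}
m(s)\le\big(\tfrac12+o(1)\big)\frac{\log t}{\log\log t}\qquad\text{if }\zeta(s)=0. \label{1.2}
\end{equation}
The true size of $S(t)$ is thought to be about the square root of Littlewood's bound. Farmer, Gonek and Hughes~\cite{FGH} conjecture that
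\begin{equation}
\limsup_{t\to\infty}\frac{S(t)}{\sqrt{\log t\log\log t}}=\frac{1}{\pi\sqrt2}. \label{1.3}
\end{equation}

The same questions arise for the roots of $\zeta(s)=a$, the $a$-points (see \cite{GS}). Let $N_a(t)$ count, with multiplicity, those with real part greater than $-1$ and ordinate in $(0,t]$. Landau~\cite{BLL} proved that
\begin{equation}
N_a(t)=\frac{t}{2\pi}\log\frac{t}{2\pi e c_a}+O(\log t), \label{1.4}
\end{equation}
where $c_1=2$ and $c_a=1$ otherwise. A multiple $a$-point is a zero of $\zeta'$, and on RH Ge~\cite{Ge} counted the zeros of $\zeta'$ with an error of the size \eqref{1.1}. This gives $m(s)\ll\log t/\log\log t$ for every value, which appears to be the best bound in the literature.

We have not been able to improve \eqref{1.1} or \eqref{1.2}. Doing so would require an argument that fails over function fields, where the analogous bound for the order of vanishing is attained~\cite{U}. What we prove is that $0$ is the only value for which the multiplicity can be nearly so large.

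\begin{theorem}
Assume RH. If $t$ is large and $\zeta(s)\ne0$, then, uniformly in $\sigma$,
\begin{equation}
m(s)\le\Big(\frac{1}{\pi\sqrt2}+o(1)\Big)\sqrt{\log t\log\log t}. \label{1.5}
\end{equation}
\end{theorem}

We know no reason why the constants in \eqref{1.3} and \eqref{1.5} should agree. Apart from its constant, \eqref{1.5} is a single term of a stronger inequality, which treats all nonzero values at once.

\begin{theorem}
Assume RH. For all large $t$,
\begin{equation}
\sum_{\substack{t<\im s\le t+1\\ \zeta(s)\neq0}}\big(m(s)-1\big)^2\ll\log t\,\log\log t. \label{1.6}
\end{equation}
\end{theorem}

To apply \eqref{1.6} we need to count $a$-points in a unit interval, and the error in \eqref{1.4} is too large for that. Our third result does this for a wide class of functions, many of which have zeros off the critical line.

\begin{theorem}
Let $L_1,\dots,L_r$ be the $L$-functions of distinct primitive Dirichlet characters, and assume RH for each of them. Let $f$ be a polynomial of total degree $d\geq1$ in the $L_j$ and their derivatives, with Dirichlet polynomials as coefficients. Fix $A>0$. For large $t$ and $0<h\le1$, the number of zeros $\beta+i\gamma$ of $f$ with $|\beta-\frac12|\le A$ and $t<\gamma\le t+h$, counted with multiplicity, is
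\begin{equation}
\frac{dh}{2\pi}\log t+O_{f,A}\Big(\frac{\log t}{\log\log t}\Big). \label{1.7}
\end{equation}
\end{theorem}

In particular, these zeros have multiplicity $O(\log t/\log\log t)$, and the gaps between their ordinates are $O(1/\log\log t)$. The theorem covers $\zeta^{(k)}(s)-a$, the Davenport--Heilbronn function, and $q^{-s}\zeta(s,b/q)$, where $\zeta(s,b/q)$ is a Hurwitz zeta-function with rational parameter. The case $f=\zeta^{(k)}$ is due to Ge~\cite{Ge} and to Ge and Suriajaya~\cite{GeS}. Our proof also sharpens Landau's formula.

\begin{corollary}
Assume RH and fix $a$. The error term in \eqref{1.4} may be replaced by $O(\log t/\log\log t)$.
\end{corollary}

From \eqref{1.2} one gets only $\gg\log\log t$ distinct zeros in a given unit interval. For the other values we come within a factor $\log\log t$ of the total number.

\begin{corollary}
Assume RH and fix $a\ne0$. For every large $t$, there are $\gg\log t/\log\log t$ distinct $a$-points with ordinates in $(t,t+1]$.
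\end{corollary}

To see this, sum over the distinct $a$-points in question. Theorem 3 gives $\sum m(s)\asymp\log t$, and then Theorem 2 gives $\sum m(s)^2\ll\log t\log\log t$. Cauchy's inequality finishes the proof.

Theorem 1 comes from two opposing bounds for the order $k$ of a zero of $\zeta'$ at distance $\delta$ from the critical line. The Euler product prevents $\zeta'/\zeta$ from being very small throughout a region to the right of the critical strip, and this gives $k\ll\delta^{-1}\log\log t$. On the other hand, the poles of $\zeta'/\zeta$ lie on a line and have residues at least $1$, and this gives $k\ll\delta\log t$ when $k\geq2$. The product of the two bounds does not involve $\delta$.

Both steps have antecedents. The sum of the distances $\delta$ was evaluated by Levinson and Montgomery~\cite{LM}, and with a much smaller error on RH by Akatsuka~\cite{A}. The properties of the phase $\phi$ used in Lemma 2 are forms of results of Soundararajan~\cite{S} and Zhang~\cite{Z}. The proof of Theorem 3 adapts the Wronskian argument of Cartan~\cite{C}.

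\section{Proof of Theorem 1}

It costs nothing to work with $L(s)=L(s,\chi)$ for a fixed primitive character $\chi$ modulo $q\ge1$, assuming RH for $L$. Theorems 1 and 2 will thus be proved for each such function. Throughout, $t$ is large and
\[
\lambda=\log\log t .
\]
Define $\mathfrak a\in\{0,1\}$ by $\chi(-1)=(-1)^{\mathfrak a}$, and put
\[
G(s)=\frac{L'}{L}(s),\qquad H(s)=\frac12\log\frac q\pi+\frac12\,\frac{\Gamma'}{\Gamma}\Big(\frac{s+\mathfrak a}{2}\Big),\qquad F=G+H,
\]
where $1/s+1/(s-1)$ is added to $H$ if $q=1$. The Hadamard product \cite[Chapter 12]{D} and RH give
\begin{equation}
\re F(s)=\sum_\rho\frac{\sigma-\frac12}{|s-\rho|^2}, \label{2.1}
\end{equation}
the sum being over the nontrivial zeros of $L$.

If $L(s)\neq0$, then $m(s)-1$ is the order of vanishing of $G$ at $s$. For $|\im s|\ge2$ we have $H(s)=\frac12\log|s|+O(1)$. Hence $\re G(s)<0$ when $\sigma\le\frac12$ and $\im s$ is large, and so the zeros of $G$ of large height have the form
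\[
\rho'=\tfrac12+\delta+i\gamma',\qquad\delta>0 .
\]
Since $G$ is a nonzero Dirichlet series, we may fix $\sigma_0>2$ such that $G(s)\ne0$ for $\sigma\ge\sigma_0$ and $|G(s)|\gg1$ on $\sigma=\sigma_0$. Jensen's formula, applied to $L'$, shows that $O(\log t)$ of the $\rho'$, counted with multiplicity, have $|\gamma'-t|\le1$.

Write $s=\frac12+it+w$ with $w=x+iy$, and let $s^*=1-\bar s$ be the reflection of $s$ in the critical line. For $|w|\le\sqrt t$, Stirling's formula gives
\begin{equation}
\re H(s)=\frac12\log\frac{qt}{2\pi}+o(1),\qquad H'(s)\ll\frac1t . \label{2.2}
\end{equation}
On the half-disc $D$ defined by $x\ge0$, $|w|\le\sqrt t$, consider
\begin{equation}
B(s)=\frac{G(s)}{F(s)+H(1-s)}=1-\frac{H(s)+H(1-s)}{F(s)+H(1-s)} . \label{2.3}
\end{equation}
Since $H(1-s)=\overline{H(s^*)}$, the denominator has real part at least $\frac13\log t$. Therefore $B$ is analytic on $D$, its zeros there are those of $G$ with the same orders, and $B(s)=1$ exactly when $L(s)=0$. Furthermore,
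\[
\big|F(s)+\overline{H(s^*)}\big|^2-\big|F(s)-H(s^*)\big|^2=4\re F(s)\,\re H(s^*)\ge0,
\]
with equality when $x=0$, while $H(s)-H(s^*)\ll x/t$. It follows that
\begin{equation}
|B(s)|\le1+\frac xt\quad\text{on }D,\qquad |B(s)|=1\quad\text{when }x=0. \label{2.4}
\end{equation}

We need three lemmas about $B$. The first divides out its zeros.

\begin{lemma}
Let $\mathcal Z$ be a collection of zeros $\rho'$ of $G$ with $|\gamma'-t|\le1$, each repeated at most as often as its order. Then on $D$,
\begin{equation}
\log|B(s)|\le x-\frac12\sum_{\rho'\in\mathcal Z}\log\Big(1+\frac{4\delta x}{|s-\rho'|^2}\Big). \label{2.5}
\end{equation}
\end{lemma}

\begin{proof}
We have $|s-\rho'^*|^2=|s-\rho'|^2+4\delta x$. So \eqref{2.5} says that the analytic function
\[
B(s)\,e^{-w}\prod_{\rho'\in\mathcal Z}\frac{s-\rho'^*}{s-\rho'}
\]
has modulus at most $1$, and it is enough to check this on the boundary of $D$. On the diameter there is equality. On the arc the sum in \eqref{2.5} is $O(x\,t^{-1}\log t)$, and the inequality follows from \eqref{2.4}.
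\end{proof}

The second lemma keeps a multiple zero of $G$ away from the critical line.

\begin{lemma}
Suppose that $G$ has a zero of order $k\ge2$ at $\frac12+\delta+it$, where $0<\delta\le\frac12$. Then
\begin{equation}
k\cos^2\frac2k\le\frac\delta2\log(qt). \label{2.6}
\end{equation}
\end{lemma}

\begin{proof}
On the diameter of $D$ write $B=e^{-i\phi(y)}$ with $\phi$ real and smooth, so that $B'/B=-\phi'(y)$ there. Apply Lemma 1 with $\mathcal Z$ consisting of $k$ copies of the given zero. Both sides of \eqref{2.5} vanish at $x=0$, and comparing their derivatives in $x$ gives
\begin{equation}
\phi'(y)\ge\frac{2k\delta}{\delta^2+y^2}-1 . \label{2.7}
\end{equation}
Let $Y=\delta\tan(2/k)$, so that $2Y\le\tan1<1.6$. By \eqref{2.7},
\[
\phi(Y)-\phi(-Y)\ge4k\arctan\frac Y\delta-2Y=8-2Y>2\pi .
\]
Hence $B=1$ at some point $\rho=\frac12+i(t+y)$ with $|y|\le Y$. This point is a zero of $L$, of multiplicity $\mu\ge1$ say. Since $F$ has residue $\mu$ at $\rho$, \eqref{2.3} and \eqref{2.2} show that
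\[
\phi'(y)=-B'(\rho)=\frac{2\re H(\rho)}{\mu}\le\log(qt)-1 .
\]
By \eqref{2.7} again,
\[
\log(qt)\ge\frac{2k\delta}{\delta^2+Y^2}=\frac{2k}{\delta}\cos^2\frac2k . \qedhere
\]
\end{proof}

The third lemma brings in the Euler product, which makes $B$ small for $\sigma>1$.

\begin{lemma}
Fix $\kappa>\frac12$. Suppose that $G$ vanishes to order at least $k\ge0$ at $\frac12+\delta+it$, where $0<\delta\le\frac12$. Then for $0\le x\le\kappa$,
\begin{equation}
\big|B(\tfrac12+x+it)\big|\ll_\kappa e^{-\lambda x/\kappa}\,
\left|\frac{\sin\big(\pi(x-\delta)/2\kappa\big)}{\sin\big(\pi(x+\delta)/2\kappa\big)}\right|^{k}. \label{2.8}
\end{equation}
\end{lemma}

\begin{proof}
Put
\[
Q(w)=\frac{\sin\big(\pi(w+\delta)/2\kappa\big)}{\sin\big(\pi(w-\delta)/2\kappa\big)},\qquad
g(w)=B(s)\,Q(w)^k\,e^{\lambda w/\kappa}\,e^{w^2}.
\]
The function $g$ is analytic on the rectangle $0\le x\le\kappa$, $|y|\le\frac12\sqrt t$. On both vertical sides $|Q|=1$. On $x=0$ we have $|B|=1$. On $x=\kappa$ we have $G\ll_\kappa1$, so $B\ll_\kappa e^{-\lambda}$. On the horizontal sides $|Q|^2\le1+\sinh^{-2}(\pi y/2\kappa)$ and $k\ll\log t$, so $Q^k\ll1$, while the factor $e^{w^2}$ outweighs $e^{\lambda w/\kappa}$. Thus $g\ll_\kappa1$ on the boundary, and hence inside. Now take $y=0$.
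\end{proof}

We turn to the theorem. At $s=\sigma_0+it$ we have $|B(s)|\gg1/\log t$, and each term of the sum in \eqref{2.5} is $\gg\delta$. Writing $k(\rho')$ for the order of $\rho'$, we obtain
\begin{equation}
\sum_{|\gamma'-t|\le1}k(\rho')\,\delta\ll\lambda, \label{2.9}
\end{equation}
where the sum is over distinct zeros of $G$.

Let $G$ have a zero of order $k\ge2$ at $\frac12+\delta+it$. If $\delta>\frac12$, then \eqref{2.9} gives $k\ll\lambda$, which is more than we need. Suppose then that $\delta\le\frac12$. Fix $\epsilon>0$ and take $\kappa=\frac12+3\epsilon$.

We claim that there is an $x\in[\frac12+\epsilon,\frac12+2\epsilon]$, depending on $t$, for which
\begin{equation}
|G(\tfrac12+x+it)|\gg_\epsilon1 . \label{2.10}
\end{equation}
Indeed, the functions $z\mapsto G(z+it)$ are locally uniformly bounded in $\re z>1$. If \eqref{2.10} failed, a sequence of them would converge to an analytic function vanishing on $[1+\epsilon,1+2\epsilon]$, and so identically. But they are bounded away from $0$ at $z=\sigma_0$.

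For this $x$, \eqref{2.3} gives $|B(\frac12+x+it)|\gg_\epsilon e^{-\lambda}$. Set $\alpha=\pi x/2\kappa$ and $\theta=\pi\delta/2\kappa$, so that $0<\theta<\alpha<\pi/2$. By Lemma 3,
\[
k\log\frac{\sin(\alpha+\theta)}{\sin(\alpha-\theta)}\le\frac{\kappa-x}{\kappa}\,\lambda+O_\epsilon(1).
\]
The logarithm on the left is
\[
\log\frac{1+\cot\alpha\tan\theta}{1-\cot\alpha\tan\theta}\ge2\cot\alpha\tan\theta\ge2\Big(\frac\pi2-\alpha\Big)\theta=\frac{\pi^2(\kappa-x)\delta}{2\kappa^2}.
\]
Since $\kappa-x\ge\epsilon$, we find that $k\delta\le2\kappa\lambda/\pi^2+O_\epsilon(1)$. As $\epsilon$ is arbitrary,
\begin{equation}
k\delta\le\Big(\frac1{\pi^2}+o(1)\Big)\lambda . \label{2.11}
\end{equation}
Finally, multiply \eqref{2.6} by $k$ and use $\cos^2(2/k)\ge1-4/k^2$. By \eqref{2.11},
\[
k^2\le4+\frac{k\delta}{2}\log(qt)\le\Big(\frac{1}{2\pi^2}+o(1)\Big)\lambda\log t .
\]
Since $m(s)=k+1$, this proves Theorem 1.

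\section{Proof of Theorem 2}

The left side of \eqref{1.6} is $\sum k(\rho')^2$, taken over the distinct zeros of $G$ with $t<\gamma'\le t+1$. The simple zeros contribute $O(\log t)$. For each of the others,
\[
k(\rho')\ll\delta\log t .
\]
When $\delta\le\frac12$ this follows from Lemma 2 at height $\gamma'$, because $\cos^2(2/k)>\frac14$ for $k\geq 2$. When $\delta>\frac12$ it follows from \eqref{2.9}. A second use of \eqref{2.9} now gives
\[
\sum k(\rho')^2\ll\log t+\log t\sum k(\rho')\,\delta\ll\lambda\log t,
\]
which is Theorem 2.

\section{Proof of Theorem 3}

We shall estimate $\log|f|$ in mean and then count zeros by Green's formula. The first of our three lemmas goes back to Littlewood (see \cite[\S14.14]{T}). It follows quickly from Section 2, so we include the proof.

\begin{lemma}
For each fixed $X>0$ and each $L$ as in Section 2,
\[
\int_0^X\big|\log|L(\tfrac12+x+it)|\big|\,dx\ll\frac{\log t}{\lambda^2}.
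\]
\end{lemma}

\begin{proof}
Let $s=\frac12+x+it$. For $x\ge1$ the integrand is bounded. Lemma 3 with $k=0$ and $\kappa=1$ gives $B(s)\ll e^{-\lambda x}$ for $0\leq x\le1$. So $|B(s)|\le\frac12$ for $x_0\le x\le1$, where $x_0=C/\lambda$ and $C$ is a large constant. In this range \eqref{2.3} gives
\[
G(s)=\big(H(s)+H(1-s)\big)\frac{B(s)}{1-B(s)}\ll e^{-\lambda x}\log t,
\]
and therefore $\log|L(s)|\ll1+\lambda^{-1}e^{-\lambda x}\log t$. For $0<x\le x_0$, \eqref{2.1} shows that
\[
0\le\re F(s)\le\frac{x_0}{x}\re F(\tfrac12+x_0+it)\ll\frac{x_0}{x}\log t,
\]
and therefore $\log|L(s)|\ll\lambda^{-1}(1+\log(x_0/x))\log t$. Integrating these bounds proves the lemma.
\end{proof}

Let $G_j=L_j'/L_j$, and let $\chi_j$ and $q_j$ be the character and conductor of $L_j$. The next lemma is a variant of Voronin's independence theorem~\cite{V}.

\begin{lemma}
The functions $L_j$ and $G_j^{(k)}$, for $1\le j\le r$ and $k\ge0$, are algebraically independent over the ring of Dirichlet polynomials.
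\end{lemma}

\begin{proof}
Suppose we have a relation whose coefficients involve only primes $p\le p_0$, and which involves only $k<K$. View it as an identity of power series in the variables $z_p=p^{-s}$. Each of the $n=r(K+1)$ functions $(\log L_j)^{(k)}$, $0\le k\le K$, is a sum over $p$ of a power series in $z_p$ alone, with linear term $\chi_j(p)(-\log p)^kz_p$.

The $n$ sequences $\chi_j(p)(\log p)^k$, $p>p_0$, are linearly independent. This follows from Dirichlet's theorem in each reduced class modulo $q_1\cdots q_r$ and the independence of characters. So we can choose $n$ primes exceeding $p_0$ for which the matrix of linear terms is invertible. Set $z_p=0$ for all other $p>p_0$, and give the $z_p$ with $p\le p_0$ arbitrary small values. As the $n$ chosen variables vary, the $n$ functions fill an open subset of $\mathbb C^n$. Hence all the coefficients of the relation vanish.
\end{proof}

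From now on write $s=\sigma+iv$, and let $R$ be the rectangle $|\sigma-\frac12|\le A+1$, $|v-t|\le2$. Call a fixed meromorphic function $u$ \emph{small} if
\[
\iint_R\log^+|u|\,d\sigma\,dv\ll\lambda
\]
for all large $t$. Sums and products of small functions are small. Let $\mathcal L$ be the ring generated by the Dirichlet polynomials and the $L_j^{(k)}$, and let $\mathcal G$ be the ring generated by the Dirichlet polynomials and the $G_j^{(k)}$.

\begin{lemma}
\textup{i)} If $g\in\mathcal L$ is nonzero, then $g^{(k)}/g$ is small for each $k$.

\textup{ii)} If $u\in\mathcal G$ is nonzero, then $u$ and $1/u$ are small.
\end{lemma}

\begin{proof}
i) The function $g$ has polynomial growth in vertical strips. Being a nonzero Dirichlet series, it is bounded away from $0$ on a vertical line far to the right. By Jensen's formula and \cite[\S3.9, Lemma $\alpha$]{T}, within any bounded distance of $it$ we have
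\begin{equation}
\frac{g'}{g}(s)=\sum_{z}\frac1{s-z}+O(\log t), \label{4.1}
\end{equation}
where $z$ runs over $O(\log t)$ nearby zeros of $g$. Thus $\iint_R|g'/g|\ll\log t$, and $g'/g$ is small by the concavity of the logarithm. Unless it vanishes, $g^{(k)}/g$ is a product of $k$ quotients of this kind.

ii) Each $G_j^{(k)}$ is a polynomial in the quotients $L_j^{(l)}/L_j$, so $u$ is small. To treat $1/u$, we first show that for a sufficiently large fixed $x_1\ge A+2$,
\begin{equation}
|u(\tfrac12\pm x_1+it)|\gg1 . \label{4.2}
\end{equation}
For the plus sign this holds because $u$ is a nonzero Dirichlet series.

For the minus sign, put $z=\frac12+x_1-it$ and $\widetilde G_j(z)=(L'/L)(z,\bar\chi_j)$. The functional equation gives
\begin{align*}
G_j(1-z)&=-\log t-\log\frac{q_j}{2\pi}-\widetilde G_j(z)+O(1/t),\\
G_j^{(k)}(1-z)&=(-1)^{k+1}\widetilde G_j^{(k)}(z)+O(1/t)\qquad(k\ge1).
\end{align*}
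Apart from the error terms this is an invertible affine change of variables. Hence
\[
u(1-z)=\sum_{l=0}^{J}u_l(z)(\log t)^l+O(t^{-1/2}),
\]
where the $u_l$ are polynomials in the $\widetilde G_j^{(k)}(z)$ whose coefficients are finite sums $\sum c_nn^{z}$, and the polynomial $u_J$ is nonzero. For a suitable integer $N$, the function $N^{-z}u_J(z)$ is an ordinary Dirichlet series, and it is nonzero by Lemma 5. So $|u_J(z)|\gg1$ if $x_1$ is large, while every $u_l(z)$ is bounded. This proves \eqref{4.2}.

Now work on either side of the critical line, and put $x=|\sigma-\frac12|$. By RH, $u$ is analytic for $0<x\le x_1+1$, $|v-t|\le3$. By \eqref{4.1} and Cauchy's estimates, $|u|\le(x^{-1}\log t)^C$ there for some constant $C$. Given $0<\eta\le A+1$, let $M=C\log(\eta^{-1}\log t)$. Then $M-\log|u|$ is nonnegative and superharmonic on the rectangle
\[
\eta\le x\le x_1+1,\qquad|v-t|\le3 .
\]
At the point $x=x_1$, $v=t$ it is at most $M+O(1)$, by \eqref{4.2}. The harmonic measure of this rectangle, seen from that point, has density bounded below on the segment $x=\eta$, $|v-t|\le2$, uniformly in $\eta$. Therefore
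\[
\int_{t-2}^{t+2}\log^+\frac1{|u(\frac12\pm\eta+iv)|}\,dv\ll M\ll\lambda+|\log\eta| .
\]
Integration over $\eta$ shows that $1/u$ is small.
\end{proof}

We can now estimate $\log|f|$. Each $L_j^{(k)}/L_j$ is a polynomial in $G_j,\dots,G_j^{(k-1)}$, and the change of variables from $L_j,L_j',\dots$ to $L_j,G_j,\dots$ is birational. So Lemma 5 allows us to write
\[
f=f_1+\dots+f_n,\qquad f_l=u_lM_l ,
\]
where the $u_l$ are nonzero elements of $\mathcal G$, and the $M_l$ are distinct monomials in $L_1,\dots,L_r$ whose largest degree is $d$.

By Lemma 5 the $f_l$ are linearly independent over $\mathbb C$, so their Wronskian $W$ is nonzero. Since $f_l^{(k)}/M_l\in\mathcal G$, we have
\[
W=U\,M_1\cdots M_n
\]
with $U$ a nonzero element of $\mathcal G$. The Wronskian is unchanged if $f_l$ is replaced by $f$. By Lemma 6 this gives
\[
W=U_l\,f\prod_{l'\ne l}M_{l'}
\]
with $U_l$ small. Thus $M_l/f=U_l/U$ is small for each $l$. In the other direction, $|f|\le(\sum_l|u_l|)\max_l|M_l|$. It follows that
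\begin{equation}
E_1=\log|f|-\log\max_l|M_l|\qquad\text{satisfies}\qquad\iint_R|E_1|\,d\sigma\,dv\ll\lambda . \label{4.3}
\end{equation}

Write $y_+=\max(y,0)$. On $R$ the functional equation gives
\[
\log|L_j(s)|=(\tfrac12-\sigma)_+\log t+\log\big|L_j(\tfrac12+|\sigma-\tfrac12|+iv)\big|+O(1).
\]
Combining this with Lemma 4, we obtain
\begin{equation}
\log|f(s)|=d\,(\tfrac12-\sigma)_+\log t+E_1(s)+E_2(s) \label{4.4}
\end{equation}
on $R$, where for each $v$,
\begin{equation}
\int_{|\sigma-1/2|\le A+1}|E_2(\sigma+iv)|\,d\sigma\ll\frac{\log t}{\lambda^2}. \label{4.5}
\end{equation}

Let $\psi(s)=\psi_1(\sigma)\psi_2(v)$ be smooth and supported in $R$, with $0\le\psi_1,\psi_2\le1$. Suppose that $\psi_1$ is fixed, that $\psi_1(\frac12)=1$, and that $\psi_2''$ is $O(\lambda^2)$ and supported on a set of measure $O(1/\lambda)$. Green's formula states that
\begin{equation}
\sum_{f(z)=0}\psi(z)=\frac1{2\pi}\iint\log|f|\,\big(\psi_1''\psi_2+\psi_1\psi_2''\big)\,d\sigma\,dv . \label{4.6}
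\end{equation}
The first term of \eqref{4.4} contributes $\frac{d}{2\pi}\log t\int\psi_2(v)\,dv$. By \eqref{4.3}, $E_1$ contributes $O(\lambda^3)$, and by \eqref{4.5}, $E_2$ contributes $O(\lambda^{-1}\log t)$.

We may choose such a $\psi$ to be either a majorant or a minorant of the characteristic function of the region $|\sigma-\frac12|\le A$, $t<v\le t+h$, with $\int\psi_2=h+O(1/\lambda)$ in each case. (If $h<3/\lambda$, take the minorant to be $0$.) This gives \eqref{1.7} and proves Theorem 3.

\section{Proof of Corollary 1}

Take $f=\zeta-a$. Fix $\sigma_1$ and $t_0$ so large that $f$ has no zeros with $\sigma\ge\sigma_1$, and none with $\sigma\le-1$, $v\ge t_0$. We use \eqref{4.6} with the following choices. The function $\psi_1$ equals $1$ on $[-1,\sigma_1]$ and vanishes outside $[-2,\sigma_1+1]$. The function $\psi_2$ rises from $0$ to $1$ on $[t_0,t_0+1]$ and falls back to $0$ on $[t-1/\lambda,t]$ or on $[t,t+1/\lambda]$, with $\psi_2''\ll\lambda^2$ there. Up to $O(1)$, the number $N_a(t)$ lies between the two resulting sums.

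Consider first the term $\psi_1\psi_2''$. The part near $t_0$ is $O(1)$. Near $t$ we apply \eqref{4.4} with $A$ large. The main term drops out, because $\psi_2''$ has integral $0$ there, and what remains is $O(\lambda^{-1}\log t)$ as before.

The term $\psi_1''\psi_2$ is supported in two strips. For $-2\le\sigma\le-1$, the functional equation and Stirling's formula give
\[
\log|f(s)|=(\tfrac12-\sigma)\log\frac v{2\pi}+\log|\zeta(1-s)|+O(v^{-3/2}).
\]
For $\sigma\geq\sigma_1$, if $\sigma_1$ is large enough,
\[
\log|f(s)|=c-\sigma\log c_a+\re\sum_\nu b_\nu e^{-\omega_\nu s},
\]
where $c$ is a constant, every $\omega_\nu\ge\log\frac32$, and the series converges absolutely. The series, the term $\log|\zeta(1-s)|$, and the error term all have bounded integrals against $\psi_2(v)$. Integrating the remaining terms by parts in $\sigma$, we find that $\psi_1''\psi_2$ contributes
\[
\frac1{2\pi}\int\psi_2(v)\log\frac{v}{2\pi c_a}\,dv+O(1)=\frac t{2\pi}\log\frac t{2\pi ec_a}+O\Big(\frac{\log t}{\lambda}\Big).
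\]
This proves Corollary 1.

\end{document}
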